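\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\mcR{\mathcal{R}}

\title{Optimality of Deferred Acceptance,\\ One School at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Echenique and Pereyra: when cutoffs are interior, deferred acceptance with multiple tie-breaking (DA-MTB) is an optimal incentive-compatible assignment exactly when the planner's value for each seat does not depend on the type of student who takes it. Exchanging two adjacent schools in a report shows that only the capacity constraints bind at DA-MTB. With the other constraints deleted, the planner's problem splits into one trivial problem per school, and both directions of the theorem follow from a single identity. We also show that the properties of DA-MTB used in the proof are necessary for its conclusion.
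\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit the problem of a school district that cares which students attend which schools, but must rely on students to report their preferences. The district may, for instance, want to place as many students as it can at their first choices. \textit{For which objectives is deferred acceptance with independent lotteries the best that such a district can do?}

\citet{ep2026} answer this question in a continuum economy. Their main theorem says that, with interior cutoffs, DA-MTB is optimal precisely when the planner is indifferent about which type of student fills any given seat. Their proof has three parts. A probabilistic lemma establishes strict incentive compatibility, by comparing reports at every realization of the lotteries and then exhibiting an event on which the comparison is strict. Necessity follows from a reassignment involving two types, one school, and the outside option. Sufficiency follows from a separate upper bound.

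\textit{We prove the same theorem, under the same hypotheses, by one chain of equivalences.} DA-MTB solves the planner's problem if and only if it solves the problem in which capacities are the only constraints. That problem is solved by giving each school's seats to the types the planner values most there. Since DA-MTB sends every type to every school, it is a solution if and only if all types are valued equally at each school.

The original proof is not long, and we keep its central insight that the incentive constraints are slack. The savings are of two kinds. First, necessity and sufficiency become one argument, with no reassignment to design and check. Second, the probabilistic lemma is replaced by one line of algebra, which gives the strict inequality without first proving the weak one. No result of the original paper is used. Slackness itself cannot be avoided: we show that it is implied by the conclusion of the theorem.

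Section~\ref{sec:literature} discusses earlier work. Sections~\ref{sec:model} and~\ref{sec:da} set up the planner's problem and DA-MTB. Section~\ref{sec:main} states the results, and Section~\ref{sec:conclusion} concludes. The proofs are in the Appendix.

\section{Literature Review}\label{sec:literature}

Our argument draws on three bodies of work. The first concerns the design of school assignments in large markets. Deferred acceptance goes back to \citet{gs1962}, and its description by market-clearing cutoffs is due to \citet{al2016}. \citet{as2016} optimize over incentive-compatible allocation rules in a continuum economy. The closest paper is \citet{ep2026}, which contains the only earlier proof of the theorem that we know. The model, the theorem, and the strict incentive compatibility of DA-MTB (their Lemma~1) are theirs. So is the idea of bounding the planner's payoff by the value of the seats, which they use for type-independent payoffs. Our proof differs in applying this bound to arbitrary payoffs, where it decides both directions.

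A second body of work uses exchanges of adjacent items. In scheduling this is the classical interchange argument, associated with \citet{smith1956}. The problem of ordering independent opportunities is treated by \citet{weitzman1979} and \citet{calafiore2016}, among others. In mechanism design, adjacent exchanges in a reported ranking are used to verify truthfulness by \citet{gibbard1977}, \citet{carroll2012}, and \citet{ms2021}. Our first step is an instance of this method, and we carry out the calculation directly.

Finally, it is a textbook fact of linear programming that deleting the constraints that are slack at a feasible point does not affect whether the point is optimal. We include the one-sentence argument. Our contribution is to combine these standard tools so that the planner's problem separates by school.

\section{The Model}\label{sec:model}

The environment is that of \citet{ep2026}. There is a finite set $S$ of schools, and school $j$ has capacity $q_j>0$.

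\paragraph{Students.}
Let $\mathcal P$ be the set of strict rankings of $S$, and let $\mcR\subseteq\mathcal P$ be the set of types present in the population. Type $t\in\mcR$ has mass $\eta_t>0$, and the masses sum to one. Its von Neumann--Morgenstern utility is a known function $u_t:S\to(0,1]$, with $u_t(a)>u_t(b)$ exactly when $t$ ranks $a$ above $b$. Being unmatched gives utility zero.

\paragraph{Planner payoffs.}
The planner receives $v_t(j)\in[0,1]$ per student of type $t$ placed at school $j$, and nothing for an unmatched student. We call $v$ \textit{type-independent} if $v_t(j)=v_s(j)$ for all $t,s\in\mcR$ and all $j\in S$.

\paragraph{The planner's problem.}
An assignment is a nonnegative matrix $x=(x_{tj})_{t\in\mcR,\,j\in S}$, where $x_{tj}$ is the mass of type $t$ placed at $j$. The planner maximizes
\[
W(x)=\sum_{t\in\mcR}\sum_{j\in S}v_t(j)\,x_{tj}
\]
over assignments that satisfy the capacity, mass, and incentive constraints
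\begin{align}
\sum_{t\in\mcR}x_{tj}&\le q_j
&&\text{for all } j\in S, \tag{C}\label{C}\\
\sum_{j\in S}\frac{x_{tj}}{\eta_t}&\le 1
&&\text{for all } t\in\mcR, \tag{M}\label{M}\\
\sum_{j\in S}u_t(j)\left(\frac{x_{tj}}{\eta_t}-\frac{x_{sj}}{\eta_s}\right)&\ge 0
&&\text{for all distinct } t,s\in\mcR. \tag{IC}\label{IC}
\end{align}
A solution is called \textit{optimal}. This is Problem~(1) of \citet{ep2026}. They record unmatched students in an extra column of $x$, which here is $\eta_t$ times the slack in \eqref{M}.

\section{The Deferred Acceptance Mechanism}\label{sec:da}

In the continuum economy, DA-MTB is described by cutoffs $c_j\in[0,1]$. Each school $j$ is available to a student with probability $1-c_j$, independently across schools, and the student receives the available school listed highest in their report. A ranking $r\in\mathcal P$ therefore yields school $j$ with probability
\begin{equation}\label{eq:p}
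p_j(r)=(1-c_j)\prod_{i\text{ above }j\text{ in }r}c_i,
\end{equation}
and yields no school with probability $\prod_{j\in S}c_j$. The DA-MTB assignment is $x^*_{tj}=\eta_t\,p_j(t)$.

The cutoffs clear the market. This means that $x^*$ satisfies \eqref{C}, with equality at every school whose cutoff is positive. Formula~\eqref{eq:p} and market clearing are part of the definition of the DA-MTB outcome, and we need nothing else about the algorithm.

\section{When is DA-MTB optimal?}\label{sec:main}

The following is Theorem~1 of \citet{ep2026}.

\begin{theorem}\label{thm:main}
Assume $0<c_j<1$ for all $j\in S$. Then $x^*$ is optimal if and only if $v$ is type-independent.
\end{theorem}

The proof is in Appendix~\ref{app:main}. It compares DA-MTB with what the planner could obtain if only capacities mattered. Let $m_j=\max_{t\in\mcR}v_t(j)$ be the highest value of a seat at school $j$. Because $x^*$ fills every school, it falls short of the total value of the seats by
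\begin{equation}\label{eq:gap}
G:=\sum_{j\in S}m_jq_j-W(x^*)
=\sum_{t\in\mcR}\sum_{j\in S}x^*_{tj}\bigl(m_j-v_t(j)\bigr).
\end{equation}
We show that $x^*$ is optimal exactly when $G=0$.

Our second result, which is not needed for Theorem~\ref{thm:main}, identifies every assignment for which the same conclusion holds.

\begin{proposition}\label{prop:converse}
Assume $|\mcR|\ge2$, and let $z$ be an assignment satisfying \eqref{C}, \eqref{M}, and \eqref{IC}. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The payoffs $v$ for which $z$ is optimal are exactly the type-independent ones.
\item[\textup{(b)}] All entries of $z$ are positive, $z$ fills every school, and all the inequalities \eqref{M} and \eqref{IC} are strict at $z$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:converse}. Thus any proof of Theorem~\ref{thm:main} establishes, at least implicitly, that the incentive constraints are strict at DA-MTB.

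\begin{remark}
With two or more types, the assumption of interior cutoffs cannot be weakened. A cutoff of zero makes \eqref{M} bind, and a cutoff of one makes a column of $x^*$ vanish. In either case (b) fails for $x^*$, and hence so does (a).
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

Near DA-MTB with interior cutoffs, capacities are the only constraints that restrict the planner. Whether DA-MTB is optimal can therefore be decided one school at a time, by asking whether each seat goes to a type for which it is worth the most. This reduction is local. It does not locate the optimum when payoffs depend on types, since incentive constraints may bind there. \citet{ep2026} study that question for cutoff adjustments with two schools.

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
\textbf{Step 1: Only capacities bind.}
The inequalities \eqref{M} are strict at $x^*$ because $\prod_j c_j>0$. For \eqref{IC}, fix a type $t$. Every ranking $r\neq t$ lists some school $b$ immediately above a school $a$ with $u_t(a)>u_t(b)$. Let $K>0$ be the product of the cutoffs of the schools above $b$ in $r$. By \eqref{eq:p}, exchanging $a$ and $b$ changes only $p_a$ and $p_b$, and raises $\sum_j u_t(j)p_j(r)$ by
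\[
K(1-c_a)(1-c_b)\bigl(u_t(a)-u_t(b)\bigr)>0.
\]
So $t$ is the only maximizer of this sum over the finite set $\mathcal P$, and the inequalities \eqref{IC} are strict at $x^*$.

\medskip\noindent
\textbf{Step 2: Delete the other constraints.}
If an assignment $y$ satisfies \eqref{C} and $W(y)>W(x^*)$, then $(1-\theta)x^*+\theta y$ has the same two properties for $0<\theta\le1$, and by Step~1 it also satisfies \eqref{M} and \eqref{IC} when $\theta$ is small. Hence $x^*$ is optimal if and only if it maximizes $W$ over assignments subject to \eqref{C} alone.

\medskip\noindent
\textbf{Step 3: Solve school by school.}
Subject to \eqref{C} alone, the maximum of $W$ is $\sum_j m_jq_j$, attained by giving all seats at each school $j$ to a type with $v_t(j)=m_j$. So $x^*$ is optimal if and only if the sum in \eqref{eq:gap} is zero. Every $x^*_{tj}$ is positive by \eqref{eq:p}, so this happens if and only if $v_t(j)=m_j$ for all $t$ and $j$.
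\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}\label{app:converse}

\begin{proof}
Steps~2 and~3 above, including the identity \eqref{eq:gap}, use only the properties in (b). So (b) implies (a). Now assume (a). We obtain each property in (b) from a suitable payoff.

\medskip\noindent
\textit{Mass constraints.} Suppose \eqref{M} binds at $z$ for type $t$. Take $v_t\equiv1$ and $v_s\equiv0$ for $s\ne t$. Then $z$ attains the upper bound $\eta_t$ on $W$, although $v$ is not type-independent. This contradicts (a).

\medskip\noindent
\textit{Capacities.} Let $v$ equal one at school $j$ and zero at the other schools, for all types. By (a), $z$ is optimal. Giving every type school $j$ with probability $\min\{q_j,1\}$, and no school otherwise, satisfies all the constraints. Thus $\sum_t z_{tj}\ge\min\{q_j,1\}$. The left side is less than one because \eqref{M} is strict, so it equals $q_j$.

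\medskip\noindent
\textit{Positivity.} Suppose $z_{tj}=0$. Take $v_s(j)=1$ for $s\ne t$, and let all other payoffs be zero. Since $z$ fills school $j$, it attains the upper bound $q_j$ on $W$. Again $v$ is not type-independent, contradicting (a).

\medskip\noindent
\textit{Incentive constraints.} Let $D(x)$ be the left side of \eqref{IC} for a pair $(t,s)$, and suppose $D(z)=0$. Put $\kappa=\frac12\min\{\eta_t,\eta_s\}$ and define
\[
v_t(j)=\frac12-\frac{\kappa\,u_t(j)}{\eta_t},
\qquad
v_s(j)=\frac12+\frac{\kappa\,u_t(j)}{\eta_s},
\]
with payoff $\frac12$ for all other types. These payoffs lie in $[0,1]$, and $v_t(j)<v_s(j)$. Every assignment $x$ satisfying the constraints has
\[
W(x)=\frac12\sum_{t'\in\mcR}\sum_{j\in S}x_{t'j}-\kappa D(x)\le\frac12\sum_{j\in S}q_j,
\]
with equality at $z$. So $z$ is optimal, contradicting (a).
\end{proof}

\end{document}
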